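\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

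\title{Generic bifurcations at arbitrary equilibria in monoid equivariant dynamics and homogeneous coupled cell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schwenker, and Nijholt and Rink, determined the generic generalized kernels of monoid equivariant vector fields at a fully symmetric equilibrium. We remove the assumption on the equilibrium. For every monoid, we bound the center subspaces at all equilibria of a generic $k$-parameter family in terms of a local algebra and a number of moduli. If the point is a nondegenerate zero of some equivariant vector field, there are no moduli, and one-parameter steady state bifurcations occur along an absolutely indecomposable summand. For fundamental networks this covers every equilibrium, and our condition is necessary and sufficient. At general points absolute indecomposability fails, already for a monoid with five elements, and the correction by the number of moduli is optimal.
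\end{abstract}

\section*{Introduction}

Symmetry decides which degeneracies a family of vector fields can avoid. At an equilibrium fixed by a compact group, a nontrivial kernel in a generic one-parameter family is an absolutely irreducible representation \cite{Field,GSS}. Coupled cell networks show similar forced degeneracies even when no group acts. Rink and Sanders \cite{RS14,RS15} traced them to hidden symmetries: a homogeneous network is related to a \emph{fundamental network}, whose vector fields are the equivariant maps for the regular representation of a finite monoid.

They also conjectured that generic steady state bifurcations with monoid symmetry occur along an absolutely indecomposable subrepresentation, and proved this when no indecomposable summand is repeated. Schwenker \cite{Sch} proved the conjecture. Nijholt and Rink \cite{NR} obtained the strongest result we know of. They show that a direct summand $U$ can occur as a generalized kernel, or as a center subspace, in a generic $k$-parameter family precisely if $k\ge K_U$, respectively $k\ge C_U$. These numbers are computed from the indecomposable summands of $U$.

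All of these results concern a branch of equilibria fixed by the whole monoid. In a network, they describe the first loss of full synchrony, but not what happens on the branches it creates. For a finite group one would simply pass to the isotropy subgroup. For a monoid the corresponding statement about the isotropy monoid is false (Subsection~\ref{ss:net}).

In this article we treat all equilibria. Let $\X$ be the space of smooth equivariant vector fields on a representation $V$, and put
\[
E_x=\{H(x)\mid H\in\X\},\qquad \A_x=\{DH(x)\mid H\in\X,\ H(x)=0\}.
\]
The space $\A_x$ turns out to be an algebra, possibly without unit, which we call the \emph{local algebra}. At a fully symmetric point it is $\End_\Sigma(V)$. Its idempotents split $V$ into indecomposable summands $W$. Their \emph{index} $\ind W$ is $1$, $2$ or $4$ for real, complex or quaternionic type, and $0$ for a fourth, \emph{neutral} type. Summands of real type are called \emph{absolutely indecomposable}. The center subspace of $L\in\A_x$ is $V^0\oplus V^{\mathrm i}$, where $V^0$ is the generalized kernel and $V^{\mathrm i}$ belongs to the nonzero imaginary eigenvalues. We decompose both into indecomposable summands and define the \emph{weight}
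\begin{equation}\label{eq:weight}\tag{$\ast$}
w(L)=\sum_{W\text{ in }V^0}\ind W+\frac12\sum_{W\text{ in }V^{\mathrm i}}\min\{\ind W,2\}.
\end{equation}
The \emph{number of moduli} $m(x)$, defined in \eqref{eq:m}, measures how many subspaces $E_y$ of the same dimension there are near $E_x$, with a correction for continuous symmetries. Finally, $x$ is \emph{regular} if it is a nondegenerate zero of some $H\in\X$.

\begin{maintheorem}
Let $V$ be a finite-dimensional real representation of an arbitrary monoid, and let $k\ge0$. For a generic $k$-parameter family $F$ of equivariant vector fields, every equilibrium $(x,\lambda)$ satisfies
\[
w\bigl(D_xF(x,\lambda)\bigr)\le k+m(x).
\]
At a regular point $m(x)=0$ and there are no neutral summands. In particular, for $k=1$ a nontrivial generalized kernel at a regular point is absolutely indecomposable.
\end{maintheorem}

Fully symmetric points are regular. The standing assumption of a trivial branch is obtained by moving that branch to the origin and adjoining the zero map to the monoid. Thus the theorem contains the main theorem of \cite{Sch} and the bounds $k\ge K_U$ and $k\ge C_U$ of \cite{NR}. We complement it in three ways.
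\begin{enumerate}[(i)]
\item For every monoid, the one-parameter statement holds on any branch of nondegenerate equilibria with constant $E_x$ at the point where it degenerates. The critical eigenvalues cross with nonzero speed (Theorem~\ref{thm:one}).
\item For fundamental networks every point is regular, $\A_x$ is given by an explicit quiver representation, and the condition $w\le k$ is also sufficient (Theorem~\ref{thm:net}).
\item The term $m(x)$ cannot be dropped. For all $k,m\ge1$ there is a finite monoid for which the bound $k+m$ is attained on an open set of families (Theorem~\ref{thm:sharp}).
\end{enumerate}
At regular points of any representation we also give an exact criterion in terms of $2$-jets (Proposition~\ref{prop:trans}). At other points we do not claim that the bound is attained for each individual monoid. As in \cite{NR,Sch}, the theorem concerns critical subspaces, not the shape of the bifurcating branches.

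Several ingredients come from earlier work. Counting codimensions modulo the radical is the method of \cite{NR,Sch}, and counting them by centralizers goes back to Arnold \cite{Arn}. The importance of closure under composition was recognized in \cite{RS15}, and quiver symmetry was introduced into dynamics in \cite{NRS}. For networks in which every cell has its own response function, arbitrary equilibria are studied in \cite{GGPSW,Joly}. The new difficulty here is that $\A_x$ varies with $x$, possibly in continuous families, and that no stratification by orbit types is available.

Section~\ref{sec:alg} introduces the local algebra, and Section~\ref{sec:gen} proves the Main Theorem. Section~\ref{sec:net} deals with networks and Section~\ref{sec:ex} with two examples. Two dimension counts are deferred to the appendix.

\section{Local algebras of real monoid representations}\label{sec:alg}

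Throughout, $V$ is a finite-dimensional real vector space. Spaces of smooth maps carry the topology of uniform convergence of all derivatives on compact sets. We need only the following properties of equivariant vector fields.

\begin{defi}
A \emph{composition class} is a closed linear subspace $\X\subset C^\infty(V,V)$ that contains $\id$ and is closed under composition. A \emph{$k$-parameter family} is a smooth map $F\colon V\times\RR^k\to V$ with $F_\lambda=F(\cdot,\lambda)\in\X$ for all $\lambda$. These families form a separable Fr\'echet space. A property is \emph{generic} if it holds outside a meagre subset.
\end{defi}

In this section and the next, $\X$ is any composition class, and $E_x$ and $\A_x$ are defined as in the introduction. We write $j_xH=(H(x),DH(x))$.

\begin{lemma}\label{lem:alg}
Let $x\in V$ and $\phi\in\X$. Then $x\in E_x$ and $\phi(E_x)\subset E_x$. Moreover,
\[
D\phi(x)\,\A_x\subset\A_x\qquad\text{and}\qquad \A_{\phi(x)}\,D\phi(x)\subset\A_x .
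\]
In particular, $\A_x$ is an algebra that leaves $E_x$ invariant.
\end{lemma}
\begin{proof}
The first two claims hold since $\id\in\X$ and $\phi\circ H\in\X$ for $H\in\X$. If $H(x)=0$, then $\phi\circ(\id+H)-\phi$ vanishes at $x$ and has derivative $D\phi(x)DH(x)$ there. If $H(\phi(x))=0$, then $H\circ\phi$ vanishes at $x$ and has derivative $DH(\phi(x))D\phi(x)$.
\end{proof}

By the Cayley--Hamilton theorem, $x$ is regular if and only if $\id\in\A_x$. If $\X$ is the equivariant class of a monoid $\Sigma$, then $\A_x$ commutes with the isotropy monoid $\Sigma_x=\{\sigma\mid\sigma x=x\}$. If $\Sigma_x=\Sigma$, the fields $y\mapsto L(y-x)$ show that $\A_x=\End_\Sigma(V)$.

The function $y\mapsto\dim E_y$ is lower semicontinuous, so the sets
\[
S_e=\{y\in V\mid \dim E_y=e\}
\]
are locally closed. Let $G$ be the Lie group of invertible linear maps that commute with every element of $\X$. For $\gamma\in G$ we have $E_{\gamma y}=\gamma E_y$ and $\A_{\gamma y}=\gamma\A_y\gamma^{-1}$. For $x\in S_e$ we define
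\begin{equation}\label{eq:m}
m(x)=\inf_U\dimH(S_e\cap U)-e-\dim Gx,
\end{equation}
where $U$ runs through the neighborhoods of $x$ and $\dimH$ is Hausdorff dimension. If only countably many subspaces $E_y$ occur, then $m\le0$ everywhere. In general, $m$ can be estimated by linear algebra.

\begin{lemma}\label{lem:m}
Near $x\in S_e$, the set $S_e$ lies in a submanifold whose tangent space at $x$ is $\{v\mid\A_xv\subset E_x\}$. Hence $m(x)\le\dim\{v\in V/E_x\mid\A_xv=0\}$.
\end{lemma}
\begin{proof}
Choose $H_1,\dots,H_e\in\X$ whose values at $x$ form a basis of $E_x$, and choose a complement $C$ of $E_x$. For $y$ near $x$, let $q_y$ be the projection onto $C$ along the span of the $H_i(y)$. If $y\in S_e$, this span is $E_y$. So for $H\in\X$ with $H(x)=0$ and $\xi\in C^*$, the smooth function $y\mapsto\xi q_yH(y)$ vanishes on $S_e$ near $x$. Its derivative at $x$ is $\xi q_xDH(x)$. Take the common zero set of a maximal collection of such functions with independent derivatives.
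\end{proof}

\begin{lemma}\label{lem:reg}
Let $x\in S_e$.
\begin{enumerate}[(i)]
\item If $x$ is a limit of regular points lying in $E_x$, then $x$ is regular.
\item If $x$ is regular, then $m(x)=0$. There are arbitrarily small open neighborhoods $U$ of $x$ and a finite-dimensional subspace $P\subset\X$ such that $O:=U\cap E_x$ equals $U\cap S_e$ and
\[
j_yP=j_y\X=E_x\times\A_x\qquad\text{for all }y\in O.
\]
In particular $E_y=E_x$ and $\A_y=\A_x$ on $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $H_1,\dots,H_e$ as in the previous proof. For $y=x+\sum t_iH_i(x)\in E_x$, put $\phi_y=\id+\sum t_iH_i$. Then $\phi_y(x)=y$, and $T_y=D\phi_y(x)$ is invertible for $y$ near $x$. Since $\A_yT_y\subset\A_x$, we obtain (i).

Let $x$ be regular. Lemma~\ref{lem:alg} gives $DH(x)\in\A_x$ for all $H\in\X$, so $j_x\X=E_x\times\A_x$. In particular $T_y\in\A_x$. For $y\in E_x$ near $x$ it follows that
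\[
DH(y)=D(H\circ\phi_y)(x)\,T_y^{-1}\in\A_x,
\]
and therefore $j_y\X\subset E_x\times\A_x$. Choose a finite-dimensional $P$ with $j_xP=j_x\X$. The rank of $j_y|_P$ cannot drop near $x$, which gives the displayed equalities.

Thus $S_e$ contains a neighborhood of $x$ in $E_x$. By Lemma~\ref{lem:m}, it is locally contained in a submanifold of dimension $e$. So $S_e$ and $E_x$ agree near $x$. Finally, $x$ is an isolated zero of some $H\in\X$, and $H$ vanishes on $Gx$. Hence $\dim Gx=0$ and $m(x)=0$.
\end{proof}

\begin{rem}
The number $m(x)$ can be negative. Let $\Sigma$ be a compact Lie group and $K=\Sigma_x$. Then $G$ has the same orbits as $\Sigma$, because it commutes with $p\cdot\id$ for every invariant polynomial $p$. By the slice theorem, $E_x=\operatorname{Fix}(K)$ and $S_e$ is locally the orbit type stratum. So $m(x)=-\dim N(K)/K$, and the Main Theorem recovers the classical fact that equilibria of isotropy $K$ generically require $\dim N(K)/K$ parameters.
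\end{rem}

We now make the weight precise. Let $\A\subset\mathfrak{gl}(V)$ be any subalgebra and $\A^+=\A+\RR\,\id$. A \emph{summand} is the image $W=pV$ of an idempotent $p\in\A^+$. It is \emph{indecomposable} if $p$ is primitive, and then
\[
\ind W=\dim\bigl(p\A p/\rad(p\A p)\bigr).
\]
For $\A=\End_\Sigma(V)$ these are the notions used in \cite{Sch}. For $\A=\A_x$, every summand is a representation of $\Sigma_x$.

By Wedderburn's theorem,
\begin{equation}\label{eq:wed}
\A/\rad\A\cong\prod_i\Mat_{n_i}(\KK_i),\qquad\KK_i\in\{\RR,\CC,\HH\}.
\end{equation}
If $\id\notin\A$, the quotient $\A^+/\rad\A$ has one further factor $\RR$. A primitive idempotent maps to an idempotent of rank one in a single factor. Its index is $\dim\KK_i$ for the $i$-th factor and $0$ for the further factor. Indecomposable summands that belong to the same factor are called \emph{isomorphic}.

Let $L\in\A$ have image $(L_i)$ in \eqref{eq:wed}. Let $z_i$ and $c_i$ be the numbers of zero and of nonzero imaginary eigenvalues of $L_i$, counted with multiplicity in its Jordan form over $\KK_i$. We call $(z_i,c_i)_i$ the \emph{type} of $L$. The spectral projections onto $V^0$ and $V^{\mathrm i}$ are real polynomials in $L$. They therefore lie in $\A^+$ and map to the corresponding spectral projections of the $L_i$. Any decomposition of them into orthogonal primitive idempotents has $z_i$, respectively $c_i$, members in the $i$-th factor. Thus \eqref{eq:weight} is well defined, and
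\begin{equation}\label{eq:w}
w(L)=\sum_iz_i\dim\KK_i+\sum_{\KK_i=\RR}\frac{c_i}2+\sum_{\KK_i\ne\RR}c_i .
\end{equation}
This is a nonnegative integer. If $\id\notin\A$, then $V^0$ contains exactly one neutral summand for every $L\in\A$.

\begin{lemma}\label{lem:codim}
The elements of $\A$ of weight at least $r$ form a semialgebraic set of codimension at least $r$. Moreover, the condition $w(L)\ge r$ is jointly semialgebraic in $L$ and a spanning list of $\A$ of given length.
\end{lemma}
\begin{proof}
The quotient map in \eqref{eq:wed} is linear and onto, and there are finitely many types. So the first claim follows from \eqref{eq:w} and Proposition~\ref{app:mat}.

For the second, note that ``$p$ is a primitive idempotent of $\A^+$'' and ``$p$ is the spectral projection onto $V^0$'' (or onto $V^{\mathrm i}$) are first-order statements about the matrix entries. The radical of a real matrix algebra is the kernel of the form $(a,b)\mapsto\operatorname{tr}(ab)$, so the index is the rank of this form on $p\A p$. A decomposition has at most $\dim V$ summands. Hence $w(L)\ge r$ is a first-order statement, and the Tarski--Seidenberg theorem applies.
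\end{proof}

\section{Generic bifurcations at arbitrary equilibria}\label{sec:gen}

We start with regular points, where the local algebra is locally constant along $E_x$ and ordinary transversality suffices. We then turn to the general case.

\subsection{Transversality at regular points}

Let $x$ be regular, write $E=E_x$ and $\A=\A_x$, and take $O$ and $P$ from Lemma~\ref{lem:reg}. Every family $F$ defines a smooth map
\[
jF\colon O\times\RR^k\to E\times\A,\qquad (y,\lambda)\mapsto j_yF_\lambda .
\]

\begin{prop}\label{prop:trans}
Let $M\subset\A$ be a submanifold.
\begin{enumerate}[(i)]
\item For generic $F$, the map $jF$ is transverse to $\{0\}\times M$.
\item Suppose that some $H\in\X$ and $y\in O$ satisfy $H(y)=0$, $L:=DH(y)\in M$ and
\begin{equation}\label{eq:crit}
\codim M+\dim\{v\in E\mid Lv=0,\ D^2H(y)(v,\cdot)\in T_LM\}\le k .
\end{equation}
Then all families in a nonempty open set have an equilibrium in $O$ with linearization in $M$. If there are no such $H$ and $y$, a generic family has no such equilibrium.
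\end{enumerate}
\end{prop}
\begin{proof}
The map $(H,y,\lambda)\mapsto j_y(F_\lambda+H)$ is a submersion on $P\times O\times\RR^k$. By the parametric transversality theorem \cite{Hirsch}, $j(F+H)$ is transverse to $\{0\}\times M$ for almost all $H\in P$. So the transverse families are dense. Failure of transversality at a point of a given compact set, with value in a given compact subset of $\{0\}\times M$, is a closed condition on $F$. Countably many such conditions exhaust all failures, which proves (i).

The left side of \eqref{eq:crit} is the dimension of the cokernel of
\[
E\to E\times\A/T_LM,\qquad v\mapsto\bigl(Lv,\,D^2H(y)(v,\cdot)\bigr).
\]
If $jF$ meets $\{0\}\times M$ transversely at $(y,\lambda)$, then the $k$ parameter derivatives span this cokernel for $H=F_\lambda$. So \eqref{eq:crit} holds, and the last claim follows from (i). Conversely, given \eqref{eq:crit}, choose $H_1,\dots,H_k\in\X$ whose jets at $y$ span the cokernel. For $F=H+\sum\lambda_iH_i$, the map $jF$ meets $\{0\}\times M$ transversely at $(y,0)$. Such an intersection persists under small perturbations of $F$.
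\end{proof}

\subsection{Varying local algebras}

At a general point the sets $S_e$ are not known to be manifolds, and $\A_y$ may change along them. We therefore treat the local algebra itself as a variable in one semialgebraic set, and estimate Hausdorff dimensions.

\begin{prop}\label{prop:key}
Let $e,r\ge0$ be integers and let $Z\subset S_e$ be locally closed in $V$, with
\[
\dimH Z+k<e+r .
\]
Then a generic $k$-parameter family has no equilibrium in $Z$ of weight at least $r$.
\end{prop}
\begin{proof}
Choose finite-dimensional subspaces $P_1\subset P_2\subset\dots$ of $\X$ with dense union. Each $j_y$ is continuous and has finite rank, so $Z$ is the union of the sets
\[
Z_N=\{y\in Z\mid j_yP_N=j_y\X\}.
\]
The ranks of $j_y$ and $j_y|_{P_N}$ are lower semicontinuous in $y$. Hence $Z_N$ is a finite union of locally closed sets, and so it is $\sigma$-compact. Fix $N$ and write $P=P_N$. It suffices to show that the set $\mathcal B$ of families with an equilibrium in $Z_N$ of weight at least $r$ is meagre.

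Let $J=V\times\mathfrak{gl}(V)$ and $\mathbb T=\Hom(P,J)\times J$. For $j\in\Hom(P,J)$ put $\A(j)=\{L\mid(0,L)\in jP\}$. Let $Y\subset\mathbb T\times P$ consist of all $((j,b),H)$ such that
\begin{enumerate}[(a)]
\item $\A(j)$ is an algebra and the $V$-component of $j$ has rank $e$;
\item $b+jH=(0,L)$ for some $L\in\A(j)$ of weight at least $r$ with respect to $\A(j)$.
\end{enumerate}
By Lemma~\ref{lem:codim}, $Y$ is semialgebraic. If its fiber over $(j,b)$ is nonempty, then $b\in jP$. In that case $H\mapsto b+jH$ maps $P$ affinely onto $jP$, a space of dimension $e+\dim\A(j)$. The admissible values in (b) form a set of dimension at most $\dim\A(j)-r$. So every nonempty fiber of $Y\to\mathbb T$ has dimension at most $\dim P-e-r$.

For a family $F$, define the smooth map
\[
t_F\colon V\times\RR^k\to\mathbb T,\qquad t_F(y,\lambda)=(j_y|_P,\,j_yF_\lambda).
\]
For $y\in Z_N$ we have $\A(j_y|_P)=\A_y$, and (a) holds. Therefore, for $H\in P$,
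\begin{equation}\label{eq:bad}
F+H\in\mathcal B\iff (t,H)\in Y\text{ for some }t\in t_F(Z_N\times\RR^k).
\end{equation}
The set $t_F(Z_N\times\RR^k)$ has Hausdorff dimension at most $\dimH Z+k<e+r$. By Proposition~\ref{app:haus}, the set of $H$ in \eqref{eq:bad} is empty or has Hausdorff dimension less than $\dim P$. It is thus a null set, and the complement of $\mathcal B$ is dense.

Finally, $Y$ and $Z_N\times\RR^k$ are $\sigma$-compact, and $t_F(y,\lambda)$ is jointly continuous in $(F,y,\lambda)$. So \eqref{eq:bad} with $H=0$ exhibits $\mathcal B$ as a countable union of closed sets. Each of them has empty interior.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We prove it for any composition class. Fix integers $e,r\ge0$ and a point $x\in S_e$ with $k+m(x)<r$.

Choose a submanifold $\Gamma\subset G$ through $\id$ of dimension $\dim Gx$, and a small ball $\Pi$ about $x$ in an affine complement of the tangent space of $Gx$, such that $(\gamma,y)\mapsto\gamma y$ is a diffeomorphism from $\Gamma\times\Pi$ onto a neighborhood $U$ of $x$. By \eqref{eq:m} we can take $U$ so small that
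\[
\dimH(S_e\cap U)<r-k+e+\dim Gx .
\]
Put $Z=S_e\cap\Pi$. As $S_e$ is $G$-invariant, $S_e\cap U$ corresponds to $\Gamma\times Z$. The product formula \eqref{eq:prod} gives $\dimH Z+k<e+r$. By Proposition~\ref{prop:key}, a generic family has no equilibrium of weight at least $r$ in $Z$. Elements of $G$ map equilibria to equilibria of the same weight, so there is none in $S_e\cap U$ either.

Countably many such neighborhoods cover $\{x\in S_e\mid k+m(x)<r\}$, and there are countably many pairs $(e,r)$. So a generic family has no equilibrium whose weight exceeds $k+m(x)$. The statements about regular points follow from Lemma~\ref{lem:reg}, from $\id\in\A_x$, and from \eqref{eq:weight}.
\end{proof}

For one parameter we can say more.

\begin{theorem}\label{thm:one}
For a generic one-parameter family, the following holds at every nonhyperbolic equilibrium $(x,\lambda)$ with $x$ regular. Either
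\begin{enumerate}[(i)]
\item the center subspace is the generalized kernel and is absolutely indecomposable, or
\item the linearization is invertible, and the center subspace is one indecomposable summand of complex or quaternionic type, or two isomorphic ones of real type.
\end{enumerate}
Near $(x,\lambda)$ the equilibria in $E_x\times\RR$ form a smooth curve, along which the critical eigenvalues cross the imaginary axis with nonzero speed. The point $x$ is automatically regular if it is a limit of nondegenerate equilibria lying in $E_x$.
\end{theorem}
\begin{proof}
The weight equals $1$, and \eqref{eq:w} leaves only (i) and (ii). Let $L\in\A_x$ have weight $1$. Then exactly one $L_i$ has a critical eigenvalue. This eigenvalue is simple and, up to complex conjugation, unique. Its real part extends to a smooth function $\rho$ near $L$, with $\rho(L+t\,\id)=t$. Near $L$, the set $M=\{w=1\}$ is given by $\rho=0$, so it is a hypersurface.

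Apply Proposition~\ref{prop:trans}(i) to $\A_x$ and to $M$. The first transversality makes the set of equilibria a curve. The second says that $\rho$ has a simple zero along it. The sets $O$ are relatively open in the $S_e$, so countably many of them cover all regular points. The last claim is Lemma~\ref{lem:reg}(i).
\end{proof}

\section{Finite monoids and homogeneous networks}\label{sec:net}

Let $\Sigma$ be a finite monoid and $W$ a finite-dimensional space. The regular representation on $W^\Sigma$ is given by $(\sigma x)_\tau=x_{\tau\sigma}$. Its equivariant vector fields are the fundamental network vector fields $F(x)_\tau=f(\tau x)$, with $f\colon W^\Sigma\to W$ arbitrary \cite{RS14}. In this section $V$ is a direct summand of some $W^\Sigma$, that is, an injective representation. Besides fundamental networks, this includes all representations of finite groups.

Let $\Omega\subset V$ be a finite invariant set, for example an orbit $\Sigma x$. We regard it as a quiver with an arrow $\sigma\colon y\to\sigma y$ for each $\sigma\in\Sigma$ and $y\in\Omega$. A \emph{representation of $\Omega$} consists of spaces $U_y$ and linear maps $\sigma\colon U_y\to U_{\sigma y}$ that respect the product and the unit of $\Sigma$. These representations are the modules over a finite-dimensional algebra. Let $\V_\Omega$ be the one with $V$ at every vertex, and $\mathbf 1$ the one with $\RR$ at every vertex and identity maps. Then
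\[
\End(\V_\Omega)=\{(L_y)_{y\in\Omega}\mid L_{\sigma y}\,\sigma=\sigma L_y\text{ for all }\sigma,y\}.
\]
If $\Omega$ consists of equilibria of $F_\lambda$, the linearizations $(DF_\lambda(y))_y$ form such an endomorphism.

\begin{lemma}\label{lem:interp}
Let $H_y\colon V\to V$, $y\in\Omega$, be smooth maps with $H_{\sigma y}\circ\sigma=\sigma\circ H_y$. Then there is an equivariant $H$ with $H(y+v)=H_y(v)$ for all $y\in\Omega$ and all small $v$.
\end{lemma}
\begin{proof}
Let $\iota\colon V\to W^\Sigma$ and $\pi\colon W^\Sigma\to V$ be equivariant linear maps with $\pi\iota=\id$. Choose a smooth $f\colon V\to W$ with $f(y+v)=(\iota H_y(v))_1$ for $y\in\Omega$ and small $v$. The map $H(x)=\pi\bigl((f(\tau x))_\tau\bigr)$ is equivariant. For small $v$ we have
\[
f(\tau y+\tau v)=(\iota H_{\tau y}(\tau v))_1=(\tau\iota H_y(v))_1=(\iota H_y(v))_\tau,
\]
and so $H(y+v)=H_y(v)$.
\end{proof}

The next lemma supplies the quadratic terms that are needed for bifurcations that do not break synchrony.

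\begin{lemma}\label{lem:quad}
Let $\I$ be an indecomposable direct summand of $\V_\Omega$ and let $0\ne v\in\Hom(\mathbf 1,\I)$. Then $\I$ is of real type and $\Hom(\mathbf 1,\I)=\RR v$. Moreover, there is a morphism $q\colon\operatorname{Sym}^2\I\to\I$ with $q(v_y\cdot a)=a$ for all $y\in\Omega$ and $a\in\I_y$.
\end{lemma}
\begin{proof}
For any representation $\mathcal U$ of $\Omega$ we have $\Hom(\mathcal U,\V_\Omega)=\Hom_\Sigma(\bigoplus_yU_y,V)$. This is exact in $\mathcal U$, so $\V_\Omega$ and $\I$ are injective. We use three standard facts on indecomposable injective modules \cite{ARS}. The module $\I$ has a simple submodule $\mathcal S$ that lies in every nonzero submodule. We have $\End(\I)/\rad\End(\I)\cong\End(\mathcal S)$. And $\dim\Hom(\mathcal U,\I)$ equals $\dim\End(\mathcal S)$ times the multiplicity of $\mathcal S$ as a composition factor of $\mathcal U$.

Hence $\mathcal S$ is a composition factor of $\mathbf 1$. Since $\mathbf 1$ is one-dimensional at each vertex, the multiplicity is one and $\End(\mathcal S)=\RR$. This proves the first two claims.

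Suppose $\I_y\ne0$. The submodule generated by $\I_y$ contains $\mathcal S$, so $\mathcal S_{\sigma y}\ne0$ for some $\sigma$. The image of $v$ also contains $\mathcal S$. Thus $\sigma v_y=v_{\sigma y}\ne0$, and so $v_y\ne0$. It follows that $a\mapsto v_y\cdot a$ is a monomorphism $\I\to\operatorname{Sym}^2\I$. As $\I$ is injective, it has a left inverse $q$.
\end{proof}

\begin{theorem}\label{thm:net}
Let $V$ be an injective representation of a finite monoid.
\begin{enumerate}[(i)]
\item Every $x\in V$ is regular, and $\A_x=\{L_x\mid(L_y)_y\in\End(\V_{\Sigma x})\}$.
\item For a generic $k$-parameter family $F$, all $\lambda$, and every finite invariant set $\Omega$ of equilibria of $F_\lambda$, the endomorphism $(DF_\lambda(y))_y$ of $\V_\Omega$ has weight at most $k$.
\item Let $\Omega$ be any finite invariant set, and fix a type in $\End(\V_\Omega)$ of weight at most $k$. Then all families in a nonempty open set have an invariant set of equilibria of this type. It can be taken close to $\Omega$ and with the same action of $\Sigma$.
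\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:interp} with linear maps $H_y$.

For each $n$, the maps $H\times\dots\times H$ with $H\in\X$ form a composition class on $V^n$. Its space of families is isomorphic to that of $\X$. Take $n=|\Omega|$ and consider the point $\omega=(y)_{y\in\Omega}\in V^n$. Lemma~\ref{lem:interp}, with constant and with linear $H_y$, gives
\[
E:=E_\omega=\Hom(\mathbf 1,\V_\Omega),\qquad\A:=\A_\omega=\End(\V_\Omega).
\]
So $\omega$ is regular, and the Main Theorem for $n=1,2,\dots$ yields (ii).

Points of $E$ near $\omega$ are invariant sets with the same action as $\Omega$. So for (iii) it suffices to verify \eqref{eq:crit} at $\omega$. Write $\V_\Omega=\bigoplus_i\I_i\otimes\RR^{n_i}$ with pairwise nonisomorphic indecomposables $\I_i$. The summands of this decomposition correspond to the factors in \eqref{eq:wed}. By Proposition~\ref{app:mat}, choose submanifolds $M_i\subset\Mat_{n_i}(\KK_i)$ of matrices of the prescribed type and of corank at most one, whose codimensions add up to the weight. Let $M\subset\A$ be the preimage of $\prod M_i$. Pick $L_i\in M_i$ and a block diagonal lift $L\in M$ whose $i$-th block is $\id\otimes L_i$ whenever $\KK_i=\RR$.

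Let $\Lambda$ be the set of those $i$ for which $L_i$ is singular and $\Hom(\mathbf 1,\I_i)\ne0$. For $i\in\Lambda$, Lemma~\ref{lem:quad} gives $\KK_i=\RR$, a generator $v_i$ of $\Hom(\mathbf 1,\I_i)$, and a map $q_i$. Let $u_i$ span $\ker L_i$. Then the vectors $v_i\otimes u_i$, $i\in\Lambda$, form a basis of $E\cap\ker L$.

Choose symmetric bilinear maps $\beta_i\colon\RR^{n_i}\times\RR^{n_i}\to\RR^{n_i}$ with $\beta_i(u_i,u_i)\notin\im L_i$, and put $Q=\bigoplus_{i\in\Lambda}q_i\otimes\beta_i$. By Lemma~\ref{lem:interp} there is an equivariant $H$ with
\[
H(y+v)=L_yv+\tfrac12Q_y(v,v)\qquad\text{for $y\in\Omega$ and small $v$.}
\]
For $v=\sum_{i\in\Lambda}t_i\,v_i\otimes u_i$, the endomorphism $Q(v,\cdot)$ has image $t_i\beta_i(u_i,\cdot)$ in the factor with index $i\in\Lambda$. The determinant vanishes on $M_i$. Since $L_i$ has corank one, the derivative of the determinant at $L_i$ in a direction $B$ is nonzero exactly if $Bu_i\notin\im L_i$. Hence $Q(v,\cdot)\in T_LM$ forces all $t_i=0$. The left side of \eqref{eq:crit} is therefore $\codim M$, which is at most $k$.
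\end{proof}

\begin{rem}
For $k=1$, the generalized kernels along the orbit of a degenerate equilibrium thus form one absolutely indecomposable representation of the quiver $\Sigma x$. The maps $v\mapsto F(y+v,\lambda)$ are quiver equivariant, which is the setting of the reduction methods of \cite{NRS}. Since $\A_x$ is a quotient of $\End(\V_{\Sigma x})$, its simple factors are among those of the latter algebra. So by (iii), every type in $\A_x$ of weight at most $k$ occurs on an open set of families.
\end{rem}

\section{Two examples}\label{sec:ex}

\subsection{Secondary bifurcations in an eight-cell network}\label{ss:net}

We take the fundamental network of \cite[Section 3]{Sch}. It is given by $\dot x_i=f(\pi_ix,\lambda)$ on $\RR^8$, where $\pi_1,\dots,\pi_8$ select the coordinates
\[
\begin{array}{llll}
12345678,&26482678,&35738678,&42748678,\\
56385678,&66886678,&78778678,&86788678,
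\end{array}
\]
respectively. These eight maps form the monoid $\Sigma$. Consider the partially synchronous point $x=(r,s,t,r,t,t,t,t)$ with distinct $r,s,t$. Its orbit is $\{x,\pi_2x,\pi_3x\}$, and $\Sigma_x=\{\id,\pi_4\}$.

Let $a_j$, $b_j$, $c_j$ be the partial derivatives of $f$ at these three points. They can be chosen freely. In the coordinates
\[
x_1\mid x_2,x_4\mid x_3,x_5\mid x_8\mid x_7-x_8,\,x_8-x_6
\]
the linearization is block triangular, with diagonal blocks $a_1$, $B$, $C$, $\sum_jc_j$, $C$, where
\[
B=\begin{pmatrix}b_1+b_5&b_3\\a_2&a_1+a_4\end{pmatrix},\qquad
C=\begin{pmatrix}c_1+c_4&c_2\\c_3&c_1+c_5\end{pmatrix}.
\]
Hence $\A_x/\rad\A_x\cong\RR\times\Mat_2(\RR)\times\Mat_2(\RR)\times\RR$. By Theorem~\ref{thm:net}, exactly six types of critical linearization occur at such points in generic one-parameter families. Four are steady state bifurcations:
\[
a_1=0,\qquad\det B=0,\qquad\det C=0,\qquad\textstyle\sum_jc_j=0,
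\]
with generalized kernels of dimensions $1$, $1$, $2$, $1$. The other two come from imaginary eigenvalues of $B$ or of $C$, with center subspaces of dimensions $2$ and $4$. At full synchrony $B$ is conjugate to $C$, which gives the three-dimensional generalized kernel found in \cite{Sch}.

The map $\pi_4$ is idempotent, so all indecomposable representations of $\Sigma_x$ are lines. The two-dimensional generalized kernel is therefore decomposable under the isotropy monoid. This shows that $\A_x$ cannot be replaced by $\End_{\Sigma_x}(V)$.

\subsection{The moduli cannot be ignored}

\begin{theorem}\label{thm:sharp}
Let $k,m\ge1$. There are a monoid with $m+4$ elements acting on $\RR^{2m+k+1}$ and a nonempty open set of $k$-parameter families with the following property. Each of them has an equilibrium $x$ with $m(x)=m$ whose generalized kernel consists of one neutral and $k+m$ absolutely indecomposable summands.
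\end{theorem}
\begin{proof}
Put $n=m+1$ and $N=k+m$, and let $V=\RR^n\times\RR^N$ with coordinates $(u,y)$. For the linear forms $\ell\in\{u_1,\dots,u_n,u_1+u_2\}$ define
\[
\sigma_\ell(u,y)=(\ell(u)e_1,0).
\]
We have $\sigma_\ell\sigma_{\ell'}=\ell(e_1)\sigma_{\ell'}$ with $\ell(e_1)\in\{0,1\}$. Together with $\id$ and $0$, these maps form a monoid with $m+4$ elements.

Let $(f,g)$ be equivariant. On the line $\RR e_1\times\{0\}$ it has the form $(te_1,0)\mapsto(h(t)e_1,0)$, and $\ell(f(u,y))=h(\ell(u))$ for each $\ell$. So $f_i=h(u_i)$ and $h(u_1+u_2)=h(u_1)+h(u_2)$. Thus $h$ is linear. Conversely, all the resulting fields are equivariant, and therefore
\[
\X=\bigl\{(u,y)\mapsto(\alpha u,g(u,y))\ \big|\ \alpha\in\RR,\ g=0\text{ on }\RR e_1\times\{0\}\bigr\}.
\]
At a point $x=(u,y)$ with $u\notin\RR e_1$ we find
\[
E_x=\RR u\times\RR^N,\qquad\A_x=\{L\mid\im L\subset\{0\}\times\RR^N\}.
\]
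Some field in $\X$ vanishes at $x$ but not at any prescribed other point near $x$, so $\dim Gx=0$. As $\dim E_x$ is locally constant, $m(x)=(n+N)-(1+N)=m$. Moreover, $V$ is the sum of the neutral summand $\RR^n\times\{0\}$ and $N$ lines of real type.

Write $\mu=(u-e_2,\lambda_2,\dots,\lambda_k)\in\RR^N$. Consider the family with $\alpha=\lambda_1$ and with the Takens--Bogdanov type unfolding
\[
g=\chi(u)\,\bigl(y_2,\dots,y_N,\ \mu_1+y_1^2+\mu_2y_2+\dots+\mu_Ny_N\bigr).
\]
Here $\chi$ is smooth, equal to $1$ near $e_2$, and equal to $0$ on $\RR e_1$. Require that $\alpha=0$, that $g=0$, and that the $N$ nonleading coefficients of the characteristic polynomial of $D_yg$ vanish. These are $2N+1$ equations in the $2N+1$ unknowns $(\lambda_1,\mu,y)$.

Near the origin $D_yg$ is a companion matrix, and these coefficients are $2y_1,\mu_2,\dots,\mu_N$ up to sign. So the origin is a nondegenerate solution. By the implicit function theorem, every nearby family has a nearby solution. This solution is an equilibrium with nilpotent linearization, so its generalized kernel is all of $V$.
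\end{proof}

For $k=m=1$ we obtain a monoid with five elements acting on $\RR^4$, and an open set of one-parameter families whose generalized kernel at some equilibrium contains two absolutely indecomposable summands. The statement of \cite{Sch} therefore does not extend to all equilibria without the term $m(x)$. For $m=0$, equality in the Main Theorem is attained by Theorem~\ref{thm:net}(iii).

\appendix
\section{Appendix}

The first count is a joint version, for zero and imaginary eigenvalues, of counts in \cite{NR}. We include a short proof by Arnold's method \cite{Arn}. For the Jordan form over $\HH$, see \cite{Zhang}.

\begin{prop}\label{app:mat}
Let $\KK\in\{\RR,\CC,\HH\}$. Consider the matrices in $\Mat_n(\KK)$ with exactly $z$ zero and $c$ nonzero imaginary eigenvalues. Put $h=c/2$ if $\KK=\RR$ and $h=c$ otherwise. If this semialgebraic set is nonempty, it has real codimension $z\dim\KK+h$. It contains a submanifold of that codimension consisting of matrices of corank at most one.
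\end{prop}
\begin{proof}
Sort the Jordan forms into finitely many shapes. A shape records the size of each block and whether its eigenvalue is zero, nonzero real, nonzero imaginary, or none of these. Such a block depends on $0$, $1$, $1$ or $2$ real parameters, respectively. For $\KK=\RR$, a block of size $b$ with nonreal eigenvalue means a complex block of size $b$, regarded as a real matrix.

A block of size $b$ commutes with the polynomials in its nilpotent part, with coefficients in $\KK$ if the eigenvalue is real and in $\CC$ otherwise. These form a space of dimension $b\dim\KK$, respectively $2b$. The codimension of a conjugacy class is the dimension of the centralizer. So the matrices of a given shape have codimension at least the sum of these dimensions minus the number of parameters. A zero block contributes $b\dim\KK$ to this difference. An imaginary block contributes $2b-1\ge b$, and every other block contributes at least $0$. The total is at least $z\dim\KK+h$.

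Now take a single zero block of size $z$, and otherwise blocks of size one with distinct, mutually nonconjugate eigenvalues. Let the eigenvalues off the imaginary axis be real if $\KK=\RR$ and nonreal otherwise. The centralizer is then exactly the one described above, and each matrix has only finitely many such Jordan forms. Their conjugates form a semialgebraic set of codimension exactly $z\dim\KK+h$, and they have corank at most one. Take a smooth stratum of top dimension.
\end{proof}

For the second count we use that locally Lipschitz maps do not increase Hausdorff dimension, together with the product formula \cite[Chapter 7]{Fal}
\begin{equation}\label{eq:prod}
\dimH\bigl(T\times(0,1)^d\bigr)=\dimH T+d
\end{equation}
for nonempty Borel sets $T\subset\RR^a$.

\begin{prop}\label{app:haus}
Let $Y\subset\RR^a\times\RR^b$ be semialgebraic, with all fibers over $\RR^a$ of dimension at most $d$, where $d\ge0$. For every nonempty Borel set $T\subset\RR^a$, the set $Y\cap(T\times\RR^b)$ and its projection to $\RR^b$ have Hausdorff dimension at most $\dimH T+d$.
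\end{prop}
\begin{proof}
By the $C^1$ cell decomposition theorem \cite[Chapter 7]{vdD}, $Y$ is a finite union of $C^1$ cells. Each of them is the image of $B\times(0,1)^{d'}$ under a $C^1$ diffeomorphism that preserves the coordinate in $\RR^a$. Here $B\subset\RR^a$ is a $C^1$ cell and $d'\le d$. Apply \eqref{eq:prod} to $T\cap B$.
\end{proof}

\end{document}
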